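# When is the Nazarov–Sodin constant positive?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nazarov–Sodin constant $\nu$ is the density of bounded components of the zero set of a stationary Gaussian field on $\mathbb R^d$. We study which spectral measures have $\nu=0$ in arbitrary dimension. We show that $\nu=0$ whenever the measure is supported on an elliptic cylinder, and that $\nu>0$ whenever it is supported neither on such a cylinder nor on an ellipsoid. This settles the question for all fields that are not monochromatic, by a test involving only moments of order at most four. We also bound $\nu$ in terms of the distance to a cylinder. For monochromatic fields no such test exists: in every dimension $d\ge4$ there are two of them whose spectral moments agree up to order five, with $\nu=0$ for one and $\nu>0$ for the other.

**MSC2020 classes.** 60G60, 60G15, 35B05, 35J05

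## 1 Introduction

### 1.1 Motivation and Discussion

Let $f$ be a smooth stationary Gaussian field on $\mathbb R^d$ with spectral measure $\rho$. Nazarov and Sodin [9] proved, under mild assumptions, that the number of components of $\{f=0\}$ inside a large ball, divided by the volume of the ball, converges to a constant $\nu=\nu(\rho)\ge0$. Their theorem gives the order of growth of the count only if $\nu>0$.

Their condition for positivity, called $(\rho4)$, asks for a deterministic function with frequencies in $\operatorname{supp}\rho$ that has a stable bounded nodal domain. They showed that this condition can fail only if $\rho$ is supported on a quadric. This leaves the question of which measures on quadrics actually have $\nu=0$. Such measures arise whenever $f$ solves a second order equation with constant coefficients. A classification is known in the plane. To our knowledge the question has been open for $d\ge3$.

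We show that the answer is governed by the positive semidefinite matrices $Q$ such that
$$Q\xi\cdot\xi=1\qquad\text{for all }\xi\in\operatorname{supp}\rho .$$
If there is no such matrix, then $\nu>0$. If there is a singular one, then almost surely every nodal domain is unbounded. These two statements form Theorem 2.3.

The reason for the second statement is that $f$ then solves a Helmholtz equation on each member of a family of parallel planes of dimension less than $d$. A slice of a nodal domain by such a plane cannot be small, so the domain cannot close up as the plane moves. One consequence is a difference between dimension two and higher dimensions. In the plane, decay of the covariance forces $\nu>0$. On $\mathbb R^2\times\mathbb R$, the field with covariance $J_0(|x|)e^{-t^2/2}$ has no bounded nodal domain.

In the remaining case $Q$ is unique and positive definite, so $f$ is a monochromatic wave up to a linear change of variables. Here $\nu>0$ if the support of $\rho$ has dimension greater than $d-2$. For thinner supports we find a second obstruction, which is invisible to moments of order at most five (Theorem 2.4). We do not classify these thin monochromatic measures, and they are the only case left open.

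**Outline.** We review earlier work in Section 1.2 and state the results in Section 2. Section 3 contains the main arguments, in a deterministic form for trigonometric polynomials. The results on Gaussian fields are proved in Section 4. The appendix contains a lemma on moments.

### 1.2 Related literature

#### 1.2.1 Positivity of the constant

Interest in $\nu$ goes back to the percolation model of Bogomolny and Schmit [3]; see [1] for a survey. Nazarov and Sodin introduced the barrier method in [8] and gave several sufficient conditions for $\nu>0$ in [9, Section 1.1.2 and Appendix C]. Our proof of positivity adds a convex separation step to their quadric criterion. Romaniega and Sartori [11] give a sufficient condition for monochromatic measures that may have atoms.

In the plane, Kurlberg and Wigman [6] showed that among measures on the circle with the symmetries of the square, only the two supported on four points have vanishing constant. They also report a classification of all compactly supported planar measures with vanishing constant, due to Beliaev, McAuley and Muirhead; see also [2].

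#### 1.2.2 Slices and unbounded nodal domains

The use of the Faber–Krahn inequality for nodal domains goes back to Pleijel [10]. We apply it to slices. One-dimensional slices, on which the function is a sinusoid, appear in the four-point examples of [6] and in the work of Jung and Zelditch [5] on circle bundles. Our upper bound on $\nu$ counts extreme points of nodal components, as is done in the plane in [6].

Duminil-Copin, Rivera, Rodriguez and Vanneuville [4] proved that many fields in dimension $d\ge3$ have an unbounded nodal hypersurface. For the fields in Theorem 2.3(ii), all nodal hypersurfaces are unbounded.

### Notation

- $S=\operatorname{supp}\rho$, and $\sigma$ is the uniform probability measure on the unit sphere $\mathbb S^{d-1}$.
- $T(S)$ is the space of finite real linear combinations of $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ with $\xi\in S$.
- A *nodal domain* of $u$ is a connected component of $\{u\ne0\}$.
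- $Q\succeq0$ means that the symmetric matrix $Q$ is positive semidefinite.
- $B_R$ is the open ball of radius $R$ about the origin, and $|\cdot|$ also denotes Lebesgue measure.
- $c_d$ and $C_d$ are positive constants that depend only on $d$.

## 2 Setup and main results

### 2.1 The field

Let $d\ge2$ and let $\rho$ be a probability measure on $\mathbb R^d$ that is invariant under $\xi\mapsto-\xi$. Let $f$ be the continuous centered Gaussian field with
$$\mathbb E\,f(x)f(y)=\int e^{i\xi\cdot(x-y)}\,d\rho(\xi).$$
We use the hypotheses of [9].

**Assumption 1.** We have $\int|\xi|^4\,d\rho<\infty$, and $S$ is not contained in a linear hyperplane.

**Assumption 2.** The measure $\rho$ has no atoms.

**Definition 2.1.** A continuous function $u$ has a *barrier* $D$ if $D$ is a bounded connected open set, $u<0$ on $\partial D$, and $u>0$ at some point of $D$. A set $S$ is *enclosing* if some $u\in T(S)$ has a barrier.

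A barrier persists under perturbations of $u$ that are uniformly small on $\overline D$. Being enclosing is invariant under invertible linear maps of $S$.

Let $N(R)$ be the number of components of $\{f=0\}$ contained in $B_R$. We rely on the following facts.

**Theorem 2.1** ([9, Theorem 1 and Sections 1.1.1, 6.3]). *Suppose Assumption 1 holds.*

1. *Almost surely $f$ is $C^1$ and $0$ is a regular value of $f$.*
2. *For every $u\in T(S)$ and $R,\varepsilon>0$, we have $\mathbb P(\sup_{B_R}|f-u|<\varepsilon)>0$.*
3. *If Assumption 2 also holds, then $N(R)/|B_R|$ converges almost surely and in $L^1$ to a constant $\nu\ge0$. If $S$ is enclosing, then $\nu>0$.*

### 2.2 Three types of spectral measures

We set
$$\mathcal Q(S)=\{Q\succeq0:\ Q\xi\cdot\xi=1\text{ for all }\xi\in S\}.$$

**Definition 2.2.** The measure $\rho$ is

- *free* if $\mathcal Q(S)$ is empty;
- *cylindrical* if $\mathcal Q(S)$ contains a singular matrix;
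- *ellipsoidal* otherwise.

Thus $\rho$ is cylindrical exactly when, in suitable linear coordinates, it is supported on $\mathbb S^{m-1}\times\mathbb R^{d-m}$ for some $1\le m\le d-1$. The set $\mathcal Q(S)$ consists of the positive semidefinite zeros of
$$\delta(Q)^2=\int(Q\xi\cdot\xi-1)^2\,d\rho(\xi).$$
Hence the type of $\rho$ is determined by its moments of orders two and four.

**Lemma 2.2.** *Suppose Assumption 1 holds and $Q\in\mathcal Q(S)$ is positive definite. If some polynomial of degree at most two vanishes on $S$ and is not a multiple of $Q\xi\cdot\xi-1$, then $\rho$ is cylindrical.*

*Proof.* Write the polynomial as $P\xi\cdot\xi+b\cdot\xi-c$ with $P$ symmetric. Since $S=-S$, we have $b\cdot\xi=0$ on $S$, and so $b=0$. Then $R=P-cQ$ is nonzero and $R\xi\cdot\xi=0$ on $S$. The line $t\mapsto Q+tR$ leaves the cone of positive definite matrices. Where it meets the boundary of the cone, it gives a singular element of $\mathcal Q(S)$. ∎

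An ellipsoidal measure therefore lies on one ellipsoid and on no other quadric.

### 2.3 Main results

**Theorem 2.3 (Classification).** *Suppose Assumption 1 holds.*

*(i) If $\rho$ is free, then for every $r>0$, with positive probability, $f$ has a nodal domain of diameter less than $r$.*

*(ii) If $\rho$ is cylindrical, then almost surely every nodal domain of $f$ and every component of $\{f=0\}$ is unbounded.*

*In particular, suppose Assumption 2 also holds and $\rho$ is not ellipsoidal. Then $\nu=0$ if and only if $\rho$ is supported on an elliptic cylinder.*

The next result describes the ellipsoidal case. Part (i) is a standard analyticity argument, cf. [9, Appendix C], which we include for comparison.

**Theorem 2.4 (Ellipsoidal measures).**

*(i) Let $\rho$ be ellipsoidal. If $S$ has Hausdorff dimension greater than $d-2$, or if $d=2$ and $S$ is infinite, then $S$ is enclosing.*

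*(ii) For every $d\ge3$ there is an ellipsoidal measure $\rho$ on $\mathbb S^{d-1}$, satisfying Assumption 1, whose support has dimension $d-2$ and whose field almost surely has no bounded nodal domain. For $d\ge4$ this measure has no atoms, and so $\nu(\rho)=0$.*

*(iii) For the measure in (ii) there is a symmetric probability measure $\rho'$, with a smooth positive density on $\mathbb S^{d-1}$, that has the same moments as $\rho$ up to order five. It satisfies $\nu(\rho')>0$.*

So the ellipsoidal case must be excluded from any criterion based on fourth moments. The vanishing on cylinders, on the other hand, is stable.

**Theorem 2.5 (Stability).** *Suppose Assumptions 1 and 2 hold and $\int|\xi|^6d\rho<\infty$. Choose coordinates in which $\int\xi\otimes\xi\,d\rho=I$, and put $M=\int|\xi|^4d\rho$. Let $Q\succeq0$ have rank $m$, where $1\le m\le d-1$, and smallest positive eigenvalue $q$. Then*
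$$\nu\le C_d\left(\frac{\delta(Q)}{q}\right)^{m}M^{(d-1-m)/2}.$$

### 2.4 Consequences

**Corollary 2.6 (Separable covariances).** *Let $\rho=\rho_1\otimes\rho_2$ on $\mathbb R^{d_1}\times\mathbb R^{d_2}$, with $d_1,d_2\ge1$, satisfy Assumptions 1 and 2. Then $\nu>0$ if and only if both $\rho_1$ and $\rho_2$ are free.*

*Proof.* Let $S_j=\operatorname{supp}\rho_j$. If $Q_1\in\mathcal Q(S_1)$, then $Q_1\oplus0$ is a singular element of $\mathcal Q(S)$, so $\nu=0$. The same holds for $S_2$.

Conversely, let $Q\in\mathcal Q(S)$ have diagonal blocks $Q_1$ and $Q_2$. Averaging over $(\xi,\pm\eta)$ gives $Q_1\xi\cdot\xi+Q_2\eta\cdot\eta=1$ on $S_1\times S_2$. Both terms are therefore constant, and one is positive, so one factor is not free. Hence $\rho$ is free if both factors are, and Theorem 2.3 gives $\nu>0$. ∎

For example, the covariances $J_0(|x|)e^{-t^2/2}$ on $\mathbb R^3$ and $J_0(|x|)J_0(|y|)$ on $\mathbb R^4$ tend to zero at infinity, and both have $\nu=0$.

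**Corollary 2.7 (Few plane waves).** *Let $\rho$ satisfy Assumption 1 and be supported on fewer than $d(d+1)/2$ antipodal pairs in $\mathbb S^{d-1}$. Then $f$ almost surely has no bounded nodal domain.*

*Proof.* By counting dimensions, some nonzero quadratic form vanishes on $S$. Apply Lemma 2.2 and Theorem 2.3(ii). ∎

For $d=2$ this covers the four-point examples of [6].

**Remark 2.1.** For $d=2$, Theorems 2.3 and 2.4(i) show that under Assumptions 1 and 2 we have $\nu=0$ exactly when $S$ lies on a pair of parallel lines. By Theorem 2.4(ii), the analogous statement with elliptic cylinders is false for $d\ge4$. We do not know whether it holds for $d=3$, since our example in that dimension has atoms.

## 3 Barriers for trigonometric polynomials

We use the following observation twice. Let $u$ have a barrier $D$, and let $\Omega$ be a component of $\{u>0\}$ that meets $D$. Then $\overline\Omega\subset D$. Moreover, every point of $\overline\Omega$ at which $u\ne0$ belongs to $\Omega$.

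### 3.1 Small barriers

**Proposition 3.1.** *Let $S$ span $\mathbb R^d$ and let $\mathcal Q(S)$ be empty. Then for all sufficiently small $r>0$, some $u\in T(S)$ has the barrier $B_r$.*

*Proof.* Consider the linear space of symmetric matrices
$$W=\Big\{\sum_j a_j\,\xi_j\otimes\xi_j:\ \xi_j\in S,\ \sum_j a_j=0\Big\},$$
where the sums are finite.

Suppose $W$ contains no positive definite matrix. Separating $W$ from the open convex cone of such matrices, we find a symmetric $Q\ne0$ with $\operatorname{tr}(QA)=0$ for $A\in W$ and $\operatorname{tr}(QP)\ge0$ for all positive definite $P$. The second property says that $Q\succeq0$. The first says that $Q\xi\cdot\xi$ is constant on $S$. This constant is positive, because $S\not\subset\ker Q$. A multiple of $Q$ then lies in $\mathcal Q(S)$, which is a contradiction.

So some $A=\sum_j a_j\xi_j\otimes\xi_j\in W$ is positive definite. Then
$$v(x)=\sum_j a_j\cos(\xi_j\cdot x)=-\tfrac12Ax\cdot x+O(|x|^4).$$
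For small $r$ we have $v<0$ on $\partial B_r$, while $v(0)=0$. Take $u=v+\varepsilon\cos(\xi_1\cdot x)$ with $\varepsilon>0$ small. ∎

### 3.2 Cylinders

By the Faber–Krahn inequality, for each $m\ge1$ there is $\kappa_m>0$ with the following property. Every bounded nodal domain of a solution of $\Delta v+v=0$ on $\mathbb R^m$ has measure at least $\kappa_m$.

**Proposition 3.2.** *If $\mathcal Q(S)$ contains a singular matrix, then $S$ is not enclosing.*

*Proof.* After a linear change of variables, $S\subset\mathbb S^{m-1}\times\mathbb R^{d-m}$ with $1\le m\le d-1$. Write points as $(x,y)\in\mathbb R^m\times\mathbb R^{d-m}$. Every $u\in T(S)$ satisfies
$$\Delta_xu+u=0.$$

Suppose $u$ has a barrier $D$, and let $\Omega$ be as above. The projection $U$ of $\Omega$ to $\mathbb R^{d-m}$ is nonempty, bounded and open. Choose $y\in\partial U$ and $y_n\in U$ with $y_n\to y$. Note that $y\notin U$.

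**Step 1, the slices are large.** The set $\Omega_n=\{x:(x,y_n)\in\Omega\}$ is a nonempty union of nodal domains of $u(\cdot,y_n)$. All the sets $\Omega_n$ lie in one ball $B\subset\mathbb R^m$. Hence $|\Omega_n|\ge\kappa_m$.

**Step 2, the limiting slice is nontrivial.** By compactness, the plane $\mathbb R^m\times\{y\}$ meets $\overline\Omega\subset D$. Since $D$ is bounded, the plane also meets $\partial D$, where $u<0$. So $u(\cdot,y)$ is a nonzero real-analytic function, and its zero set has measure zero. We can therefore fix $\varepsilon>0$ such that
$$|\{x\in B:\ |u(x,y)|<\varepsilon\}|<\kappa_m.$$

**Step 3, conclusion.** By the two steps there are $x_n\in\Omega_n$ with $|u(x_n,y)|\ge\varepsilon$. Along a subsequence, $x_n\to x_*$. Then $(x_*,y)\in\overline\Omega$ and $|u(x_*,y)|\ge\varepsilon$, so $(x_*,y)\in\Omega$. This contradicts $y\notin U$. ∎

### 3.3 A second obstruction on the sphere

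For $0<c<1$, let $L_c=\{\xi\in\mathbb S^{d-1}:|\xi_d|=c\}$.

**Proposition 3.3.** *Let $d\ge3$, and let $S_0\subset\mathbb S^{d-2}$ be symmetric and not enclosing in $\mathbb R^{d-1}$. Then $S=L_c\cup(S_0\times\{0\})$ is not enclosing in $\mathbb R^d$.*

*Proof.* Write points as $(x,z)\in\mathbb R^{d-1}\times\mathbb R$. Every $u\in T(S)$ has the form
$$u(x,z)=G(x)+A(x)\cos cz+B(x)\sin cz,\qquad G\in T(S_0).$$
We have $\Delta u+u=0$ and $\Delta G+G=0$. With $R=\sqrt{A^2+B^2}$,
$$\max_z u(x,z)=G(x)+R(x),\qquad\min_z u(x,z)=G(x)-R(x).$$

Suppose $u$ has a barrier $D$, and let $\Omega$ be as above. Its projection $U\subset\mathbb R^{d-1}$ is bounded, open and connected.

**Step 1, $G<0$ on $\partial U$.** Let $x\in\partial U$. The vertical line over $x$ meets $\overline\Omega$, and hence also $\partial D$. Thus at $x$ we have $G+R\ge0$ and $G-R<0$.

Take $x_n\in U$ with $x_n\to x$. The slice of $\Omega$ over $x_n$ contains a bounded component of $\{z:u(x_n,z)>0\}$. Since $u(x_n,\cdot)$ is a constant plus a sinusoid, this component contains a point $z_n$ with $u(x_n,z_n)=(G+R)(x_n)$. A subsequence of $(x_n,z_n)$ converges to a point $(x,z_*)\in\overline\Omega$ with $u(x,z_*)=(G+R)(x)$.

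If this value were positive, the point would lie in $\Omega$, contradicting $x\notin U$. So $G+R=0$ at $x$. Together with $G-R<0$, this gives $G(x)<0$.

**Step 2, $G<0$ on $\overline U$.** Since $S_0$ is not enclosing, $U$ is not a barrier for $G$. Hence $G\le0$ in $U$. The function $w=-G$ then satisfies $\Delta w=-w\le0$ in $U$ and $w>0$ on $\partial U$. By the minimum principle, $w>0$ on $\overline U$.

**Step 3, conclusion.** Regard $w$ as a function of $(x,z)$. It is positive on $\overline\Omega$ and solves the same Helmholtz equation as $u$. Therefore $h=u/w$ satisfies
$$\operatorname{div}(w^2\nabla h)=0\ \text{ in }\Omega,\qquad h=0\ \text{ on }\partial\Omega.$$
The maximum principle gives $h=0$, which contradicts $u>0$ in $\Omega$. ∎

## 4 Proofs for Gaussian fields

### 4.1 Reduction to barriers

**Lemma 4.1.** *Suppose Assumption 1 holds and $S$ is not enclosing. Then almost surely every nodal domain of $f$ and every component of $\{f=0\}$ is unbounded.*

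*Proof.* We first show that $f$ is almost surely a locally uniform limit of elements of $T(S)$.

Fix a closed ball $K$. Let $\mathcal A$ be the set of signed measures on $K$, of total variation at most one, that annihilate $T(S)$. For $\mu\in\mathcal A$ the Fourier transform $\widehat\mu$ vanishes on $S$, so
$$\mathbb E\Big(\int f\,d\mu\Big)^2=\int|\widehat\mu|^2\,d\rho=0.$$
The set $\mathcal A$ is weak-$*$ compact and metrizable, so it has a countable dense subset. It follows that almost surely $\int f\,d\mu=0$ for all $\mu\in\mathcal A$. By the Hahn–Banach theorem, $f|_K$ lies in the closure of $T(S)$ in $C(K)$. Now exhaust $\mathbb R^d$ by countably many balls.

We work on the event that this holds and that Theorem 2.1(1) holds. Suppose $\Omega$ is a bounded nodal domain. Replacing $f$ by $-f$ if needed, assume $f>0$ on $\Omega$.

By the implicit function theorem, near each point of $\partial\Omega$ the sets $\{f\ge0\}$ and $\overline\Omega$ coincide. So for small $\varepsilon>0$, the open $\varepsilon$-neighborhood of $\overline\Omega$ is a barrier for $f$. It is then also a barrier for some $u\in T(S)$, contrary to the hypothesis.

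Finally, a bounded component of $\{f=0\}$ would be a compact $C^1$ hypersurface. By the Jordan–Brouwer theorem it would enclose a bounded nodal domain. ∎

### 4.2 Proof of Theorem 2.3

If $\rho$ is free, Proposition 3.1 gives $u\in T(S)$ with the barrier $B_s$ for some $s<r/2$. By Theorem 2.1(2), with positive probability $B_s$ is also a barrier for $f$. In that case $B_s$ contains a nodal domain of $f$. This proves (i). Under Assumption 2, Theorem 2.1(3) also gives $\nu>0$.

If $\rho$ is cylindrical, then (ii) follows from Proposition 3.2 and Lemma 4.1. In particular $N(R)=0$ almost surely for every $R$, so $\nu=0$. ∎

### 4.3 Proof of Theorem 2.4

**Part (i).** After a linear change of variables, $S\subset\mathbb S^{d-1}$. The zero set of a nonzero real-analytic function on $\mathbb S^{d-1}$ has Hausdorff dimension at most $d-2$ (see [7]), and it is finite if $d=2$.

Let $\mu$ be a compactly supported signed measure that annihilates $T(S)$. Then $\widehat\mu$ vanishes on $S$, and hence on the whole sphere. So $\mu$ annihilates
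$$\Phi(x)=\int e^{i\xi\cdot x}\,d\sigma(\xi).$$
By the Hahn–Banach theorem, $\Phi$ is a locally uniform limit of elements of $T(S)$.

The function $\Phi$ is radial, $\Phi(0)=1$, and $\Phi$ is a positive multiple of $|x|^{1-d/2}J_{d/2-1}(|x|)$, which changes sign. So some ball is a barrier for $\Phi$, and hence for an element of $T(S)$.

**Part (ii).** Fix $c\in(0,1)$ and let $S_0=\{\xi\in\mathbb S^{d-2}:\xi_{d-1}=0\}$. Functions in $T(S_0)$ are constant along lines in the direction $e_{d-1}$, so they have no barriers.

Let $\rho$ be the average of the uniform probability measures on $L_c$ and on $S_0\times\{0\}$. Its support $S$ spans $\mathbb R^d$ and has dimension $d-2$. The set $S_0$ is a sphere of dimension $d-3$, so $\rho$ has no atoms when $d\ge4$. By Proposition 3.3 and Lemma 4.1, the field almost surely has no bounded nodal domain.

It remains to show that $\rho$ is ellipsoidal. Let $\mathcal P$ be the space of restrictions to $\mathbb S^{d-1}$ of even polynomials of degree at most four. We claim that
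$$p\in\mathcal P,\quad p\ge0,\quad p|_S=0\qquad\Longrightarrow\qquad p=0.\tag{4.1}$$

For $\theta\in\mathbb S^{d-2}$, put $g_\theta(t)=p(\theta\cos t,\sin t)$. Since $p$ is even, $g_\theta$ is a trigonometric polynomial of degree at most two in $2t$. Unless it vanishes identically, it has at most four zeros modulo $\pi$, counted with multiplicity.

It is nonnegative and vanishes at $t=\pm\arcsin c$. These two points are distinct modulo $\pi$, and both are double zeros. Hence
$$g_\theta(t)=\alpha(\theta)\,(\sin^2t-c^2)^2.$$
Taking $t=\pi/2$ shows that $\alpha$ does not depend on $\theta$. Taking $t=0$ and $\theta\in S_0$ shows that $\alpha=0$. This proves (4.1).

If $Q\in\mathcal Q(S)$, apply (4.1) to $p=(Q\xi\cdot\xi-1)^2$. This gives $Q=I$, so $\rho$ is ellipsoidal.

**Part (iii).** By (4.1) and Lemma A.1, there is $p_*\in\mathcal P$ such that $\rho'=e^{p_*}\sigma$ and $\rho$ give the same integral to every element of $\mathcal P$. In particular $\rho'$ is a symmetric probability measure. The odd moments of both measures vanish, so all moments up to order five agree.

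The support of $\rho'$ is the whole sphere, which is enclosing by the proof of (i). Theorem 2.1(3) gives $\nu(\rho')>0$. ∎

### 4.4 Proof of Theorem 2.5

The moment assumption implies that $f$ is almost surely $C^2$; see [9, Appendix A]. Write $H=\nabla^2f$ and $n=\nabla f/|\nabla f|$. At a fixed point, $\nabla f$ is a standard Gaussian vector that is independent of $(f,H)$.

For a unit vector $e$, define
$$g(e,H)=\begin{cases}|\det(H|_{e^\perp})|&\text{if the quadratic form }H|_{e^\perp}\text{ is semidefinite},\\ 0&\text{otherwise.}\end{cases}$$
The function $g$ is continuous and even in $e$. So is $\Gamma(e)=\mathbb E[g(e,H)\mid f=0]$.

**Step 1, counting extreme points.** Let $\Sigma$ be a compact component of $\{f=0\}$. At a point where $e\cdot x$ is maximal on $\Sigma$, we have $n=\pm e$ and $H|_{e^\perp}$ is semidefinite. The Jacobian of the Gauss map $n$ is $|\det(H|_{n^\perp})|\,|\nabla f|^{1-d}$.

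For a continuous even function $\varphi\ge0$ on the sphere, the area formula therefore gives
$$c_d\int\varphi\,d\sigma\le\int_\Sigma\omega\,d\mathcal H^{d-1},\qquad\text{where }\ \omega=\varphi(n)\,g(n,H)\,|\nabla f|^{1-d}.$$
We sum over the components in $B_R$. Since $0$ is a regular value, the coarea formula yields
$$c_d\,N(R)\int\varphi\,d\sigma\le\liminf_{\varepsilon\to0}\frac1{2\varepsilon}\int_{B_R}\mathbf 1_{\{|f|<\varepsilon\}}\,\omega\,|\nabla f|\,dx.$$

Now take expectations, using Fatou's lemma and stationarity. The direction $n$ is uniformly distributed and independent of $|\nabla f|$, and $\mathbb E|\nabla f|^{2-d}<\infty$. We obtain
$$\frac{\mathbb EN(R)}{|B_R|}\int\varphi\,d\sigma\le C_d\int\varphi\,\Gamma\,d\sigma.$$
Let $R\to\infty$, and then let $\varphi$ concentrate at $\pm e$. This gives
$$\nu\le C_d\,\Gamma(e)\qquad\text{for every unit vector }e.\tag{4.2}$$

**Step 2, choice of direction.** Take $e\in\ker Q$. Choose an orthonormal basis $e_1,\dots,e_{d-1}$ of $e^\perp$ consisting of eigenvectors of $Q$, with $e_1,\dots,e_m$ spanning the range of $Q$.

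If $H|_{e^\perp}$ is semidefinite, its diagonal entries $H_{jj}$ have a common sign. Hence $|H_{jj}|\le|\operatorname{tr}(QH)|/q$ for $j\le m$. Hadamard's inequality gives
$$g(e,H)\le\Big(\frac{|\operatorname{tr}(QH)|}{q}\Big)^m\prod_{j=m+1}^{d-1}|H_{jj}|.$$

The variable $f+\operatorname{tr}(QH)$ has variance $\delta(Q)^2$. Conditioning a Gaussian vector does not increase variances. So given $f=0$, the variable $\operatorname{tr}(QH)$ is a centered Gaussian with variance at most $\delta(Q)^2$, and each $H_{jj}$ is a centered Gaussian with variance at most $M$. By Hölder's inequality,
$$\Gamma(e)\le C_d\,(\delta(Q)/q)^m\,M^{(d-1-m)/2}.$$
Together with (4.2), this proves the theorem. ∎

## A Appendix

### A.1 Matching moments by a smooth density

The following is the standard maximum entropy construction.

**Lemma A.1.** *Let $\mathcal P$ be a finite-dimensional space of continuous functions on $\mathbb S^{d-1}$, and let $\rho$ be a probability measure on $\mathbb S^{d-1}$. Suppose that no nonzero nonnegative element of $\mathcal P$ vanishes on $\operatorname{supp}\rho$. Then there is $p_*\in\mathcal P$ such that*
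$$\int p\,e^{p_*}d\sigma=\int p\,d\rho\qquad\text{for all }p\in\mathcal P.$$

*Proof.* The conclusion is the Euler–Lagrange equation for
$$J(p)=\int e^p\,d\sigma-\int p\,d\rho.$$
It therefore suffices to show that $J$ is coercive on $\mathcal P$.

Let $t_k\to\infty$ and $p_k\to p$ with $\|p_k\|_\infty=1$. If $p$ is positive somewhere, the first term of $J(t_kp_k)$ grows exponentially in $t_k$, while the second is $O(t_k)$. Otherwise $-p$ is nonnegative and nonzero, so $\int(-p)\,d\rho>0$ by hypothesis, and
$$J(t_kp_k)\ge t_k\int(-p_k)\,d\rho.$$
In both cases $J(t_kp_k)\to\infty$. ∎
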